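\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Lag}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Fa}{F^{\mathrm{act}}}

\begin{document}

\title{Tight Bounds on the Kolmogorov Complexity of\\ Approximately Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of bits needed to say who wins in an approximately optimal single-item auction. There are $n$ bidders, their values come from a correlated distribution with a support of size $N$, and mechanisms are deterministic, dominant strategy incentive compatible and interim individually rational. Dobzinski and Shaulker gave an almost linear lower bound on the Kolmogorov complexity of the allocation function of any constant approximation.

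We determine this complexity up to a constant factor. For every $n\ge2$, every ratio $c\le 1$ that is bounded away from $0$, and all large $N$, the worst-case complexity of a $c$-approximation given the support is $\Theta\big(N\log\min\{n,\frac{2}{1-c}\}\big)$. In particular, a fixed ratio $c<1$ costs $\Theta(N)$ bits, whatever the number of bidders, whereas the exact optimum may cost a superlinear number of bits.

We also show that with $O(1/c)$ bidders, a linear number of bits is needed just to name in each instance one bidder who is permitted to buy. Under ex-post individual rationality, naming the highest bidder already gives half of the optimal revenue.
\end{abstract}

\section{Introduction}

\subsubsection*{The Setting}

A seller offers one item to $n$ bidders whose private values are drawn from a known, possibly correlated, distribution. The seller wants to maximize revenue with a deterministic dominant strategy mechanism. What can be achieved depends on the participation constraint. \emph{Ex-post} individual rationality (IR) asks that no bidder ever has a negative profit. \emph{Interim} IR asks this only in expectation over the values of the others, so it allows the seller to charge fees to losers.

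For independent values the optimal auction is due to Myerson \cite{Mye81}. For correlated values and ex-post IR, the deterministic optimum is NP-hard to compute \cite{PP11}, but Ronen's lookahead auction, which sells only to the highest bidder, obtains half of it \cite{Ron01} (see \cite{DFK11} for extensions). Under interim IR, Cremer and McLean \cite{CM88} collect the entire welfare by adding fees to a second price auction, provided that the distribution satisfies a rank condition. For general distributions, the interim IR optimum can exceed the ex-post IR optimum by an unbounded factor \cite{FL21}.

Dobzinski and Shaulker \cite{DS23} proposed to explain the lack of simple interim IR auctions through Kolmogorov complexity. They write an allocation function as the string of its winners on the support. Their main theorem states that for every constant $c$ and all large enough $n$ and $m$, there is a distribution with support size $N=O(m\log^2n)$ for which every $c$-approximation has complexity at least $m$. Their programs use an alphabet of $n$ letters, so this is $\Omega(N/\log n)$ bits. The trivial upper bound is $N\log(n+1)$ bits. We are not aware of a later improvement of either bound.

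\subsubsection*{The Complexity of Approximately Optimal Allocations}

We measure complexity \emph{given the support}. This makes a lower bound stronger, and it rules out a spurious source of complexity: even the winners of a second price auction form a complex string if the values themselves are complex. The counting argument of \cite{DS23} varies the support together with the allocation, so it gives no bound of this kind. Let $\kappa(N,n,c)$ be the number of bits needed for a $c$-approximation, in the worst case over distributions with $n$ bidders and support size at most $N$.

\vspace{0.1in}\noindent\textbf{Theorem: } For all $n\ge2$, all $0<c\le1$ and all $N$ that are large enough in terms of $n$ and $c$,
\[
\Omega\Big(c^2N\log\min\big\{n,\tfrac2{1-c}\big\}\Big)\ \le\ \kappa(N,n,c)\ \le\ O\Big(N\log\min\big\{n,\tfrac2{1-c}\big\}\Big).
\]
The hidden constants are absolute, and the upper bound holds for every $N$.
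\vspace{0.1in}

Thus every fixed $c<1$ costs $\Theta(N)$ bits. The lower bound needs only two bidders, and additional bidders do not increase the rate. As $c$ approaches $1$ the rate grows like $\log\frac1{1-c}$, until it reaches the trivial $\log n$. With enough bidders, the exact optimum needs $\Omega(N\log\log N)$ bits. We do not determine the dependence on $c$ as $c\to0$, where our bounds differ by a factor of order $c^2$.

\subsubsection*{Separating the Two Notions of Individual Rationality}

The distributions behind our lower bound are just as hard under ex-post IR. The complexity of the allocation function therefore does not by itself distinguish the two notions. What is simple about the lookahead auction is its choice of the bidder who gets an offer. To capture this, we say that a mechanism \emph{follows} a nomination function $\nu$ if in every instance $w$ of the support the item goes to bidder $\nu(w)$ or stays unsold. The prices and the fees may be arbitrarily complex.

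\vspace{0.1in}\noindent\textbf{Theorem: } Let $0<c\le1$ and $n\ge320/c$. For all large $N$ there is a distribution with support size at most $N$ for which every nomination function that is followed by a $c$-approximation has complexity $\Omega(c^5N)$ given the support.
\vspace{0.1in}

The number of bidders is optimal up to a constant factor, since always nominating the most profitable bidder gives a ratio of $1/n$.

\subsubsection*{An Overview of the Upper Bound}

Most of the work goes into the upper bound. Recording the winner of an instance costs $\log n$ bits, and recording approximate probabilities is no cheaper, because they may span many orders of magnitude. We use three facts instead.
\begin{enumerate}
\item All linear objectives with $m$ unknown nonnegative weights can be approximated by one list of $2^{O(m)}$ solutions. This is not enough by itself, since the revenue from fees is a \emph{minimum} of linear objectives.
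\item An instance in which $d$ bidders can keep some of their profit from the seller lies in a cube-like set of at least $2^d$ instances. Instances with small $d$ can be described directly.
\item Giving up a small random set of bidders splits the problem into independent pieces, and a large cube-like set is spread over many of them. Mixing short solutions across the pieces then approximates all of the linear objectives at once.
\end{enumerate}

Several ingredients come from earlier work. The split of a mechanism into prices and fees appears in \cite{FL21,DS23}. In Section~\ref{sec:nom} we borrow from \cite{DS23} the idea of giving a bidder profit in an equal revenue distribution, and collecting it through fees that a rare high value limits. The cube-like sets are the pseudo-cubes of multiclass learning \cite{DSS14,BCDMY22}. The first fact is a relative of results on regret minimizing sets \cite{AKSS17} and ratio covers \cite{CLMQZ26}, and we prove the version we need using the product objective of Nash \cite{Nash50}. The planar staircases in Claim~\ref{cl:cross} follow the geometric view of two-bidder auctions in \cite{PP11}.

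\section{Preliminaries}

Logarithms are in base $2$. A \emph{support} is a finite set $S$ of vectors of $n$ nonnegative rationals, which we call instances or points. A distribution gives each $w\in S$ a weight $F(w)>0$. Only ratios of revenues matter, so we do not normalize the weights. Let $D_i$ be the set of values that bidder $i$ takes in $S$. A \emph{type} is a pair $(i,v)$ with $v\in D_i$.

A \emph{mechanism} is deterministic, is dominant strategy incentive compatible on $D_1\times\dots\times D_n$, and is interim IR: the $F$-weighted sum of the profits of each type is nonnegative. Its revenue is the $F$-weighted sum of all payments. The maximum revenue is $\OPT$, and a \emph{$c$-approximation} has revenue at least $c\cdot\OPT$.

\begin{definition}
The \emph{allocation string} of a mechanism lists the winner (or ``none'') of each point of $S$ in lexicographic order. Its \emph{complexity} is the length in bits of a shortest program that prints it on input $S$. We let $\kappa(N,n,c)$ be the maximum, over distributions with $n$ bidders and $|S|\le N$, of the least complexity of the allocation string of a $c$-approximation. The complexity of a function $\nu:S\to[n]$ is defined in the same way.
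\end{definition}

The order of the instances is called \emph{natural} in \cite{DS23} if a program of length $O(\log N)$ lists them in this order. The supports in our lower bounds are determined by a few integers of size at most $\max\{N,n\}$. So for $n\le N$ their lexicographic order is natural, and the bounds carry over to every natural order with an additive loss of $O(\log N)$. They also carry over to larger $n$, by adding bidders whose value is always $0$.

\begin{observation}\label{ob:count}
Fix $S$ and draw a distribution on $S$ at random. If each fixed string is ``good'' for the drawn distribution with probability at most $2^{-r}$, then for some distribution all good strings have complexity at least $\lfloor r\rfloor$.
\end{observation}

This holds because fewer than $2^r$ programs are shorter than $\lfloor r\rfloor$.

\begin{definition}
For $w\in S$, the \emph{line} of bidder $i$ through $w$ is $\ell_i(w)=\{(v,w_{-i}):v\in D_i\}$. The coordinates $w_{-i}$ are its \emph{fixed coordinates}, and the \emph{value} and type of a point on it are those of bidder $i$. A \emph{ray} with \emph{price} $t\ge0$ consists of the points of a line with value at least $t$, or of those with value greater than $t$. A \emph{ray system} is a set of pairwise disjoint rays, at most one on each line.
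\end{definition}

Incentive compatibility says that on each line the bidder pays a fee $\phi(\ell)\in\mathbb R$ whether or not he wins, and that he wins on a ray and pays its price in addition. Thus a mechanism is a ray system together with fees. Rays must be disjoint also outside $S$.

Write $F(\ell)$ for the weight of $\ell\cap S$. Let $\Lambda$ be the set of nonnegative functions $\lambda$ on types such that
\begin{equation}\label{eq:dual}
\sum_{w\in\ell\cap S}F(w)\lambda(i,w_i)=F(\ell)\qquad\text{for every bidder $i$ and every line $\ell$ of $i$.}
\end{equation}
For a ray $r$ of bidder $i$ with price $t$, and for a ray system $x$, put
\[
\Lag(r,\lambda)=\sum_{w\in r\cap S}F(w)\big(t+\lambda(i,w_i)(w_i-t)\big),\qquad \Lag(x,\lambda)=\sum_{r\in x}\Lag(r,\lambda).
\]

\begin{lemma}\label{lem:dual}
The maximum revenue of a mechanism with ray system $x$ is $R(x)=\min_{\lambda\in\Lambda}\Lag(x,\lambda)$. Moreover $R(x)=\sum_iR(x_i)$, where $x_i$ consists of the rays of bidder $i$.
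\end{lemma}
\begin{proof}
The best fees maximize $\sum_\ell F(\ell)\phi(\ell)$, subject to one constraint for each type: its weighted fees are at most its weighted gains $w_i-t$ from winning. The dual of this linear program minimizes the $\lambda$-weighted sum of these gains over $\Lambda$. Both programs are feasible, by $\phi\equiv0$ and $\lambda\equiv1$. Adding the prices gives the first statement. The second holds because \eqref{eq:dual} constrains each bidder separately.
\end{proof}

\section{The Complexity of Allocation Functions}\label{sec:lb}

We first state the main theorem and derive it from three bounds. The two lower bounds are proved in this section, and the upper bound in Sections~\ref{sec:ub} and~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<c\le1$ and $\rho=\log\min\{n,\frac2{1-c}\}$. Then $\kappa(N,n,c)=O(\rho N)$ for all $N$, and $\kappa(N,n,c)=\Omega(c^2\rho N)$ for all $N\ge N_0(n,c)$.
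\end{theorem}

\begin{proposition}\label{pr:two}
If $c^2N$ exceeds an absolute constant, then $\kappa(N,2,c)=\Omega(c^2N)$.
\end{proposition}

\begin{proposition}\label{pr:near}
Let $L\ge2^{10}$ be an integer. If $n>L^2$, $c\ge1-\frac1{40L^4}$ and $N\ge2L^{L+2}$, then $\kappa(N,n,c)=\Omega(N\log L)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound $O(N\log n)$ is trivial, and Theorem~\ref{thm:ub} with $1/\eps=\lceil30/(1-c)\rceil$ gives $O(N\log\frac2{1-c})$. For the lower bound let $L=\lfloor\min\{\sqrt{n-1},(40(1-c))^{-1/4}\}\rfloor$. If $L\ge2^{10}$ then $\log L=\Theta(\rho)$ and Proposition~\ref{pr:near} applies. Otherwise $\rho=O(1)$ and Proposition~\ref{pr:two} applies.
\end{proof}

Taking $L=\lfloor\frac{\log N}{2\log\log N}\rfloor$ in Proposition~\ref{pr:near} shows that $\kappa(N,n,1)=\Omega(N\log\log N)$ for $n\ge\log^2N$.

\subsection{Construction I: Hidden Reserve Prices}

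\begin{proof}[Proof of Proposition~\ref{pr:two}]
Let $H=\lceil16/c\rceil$ and $m=\lfloor N/H\rfloor$. For each block $j\in[m]$ and level $k\in[H]$, the support contains $(v_{j,k},j/m)$, where $v_{j,k}=H^{(j-1)H+k}$. Draw $\sigma:[m]\to[H]$ uniformly. The weight of the point is $1/v_{j,k}$ if $k=\sigma(j)$, and $1/(2Hv_{j,k})$ otherwise. Offering bidder $1$ the price $v_{j,\sigma(j)}$ in block $j$ shows that $\OPT\ge m$.

Consider any mechanism. The total weight is at most $1$, so bidder $2$ pays at most $1$ in total. Each type of bidder $1$ occurs in one point only, so he pays at most his value when he wins and at most $0$ when he loses. Let $k(j)$ be the lowest level at which he wins in block $j$, or $0$ if there is none. He pays the same amount at all winning levels of the block, and this amount is at most $v_{j,k(j)}$. Hence the block yields at most $\mathbf 1[k(j)=\sigma(j)]+2/H$.

A $c$-approximation therefore has $k(j)=\sigma(j)$ in at least $cm-2m/H-1\ge cm/2$ blocks. The numbers $k(j)$ are determined by the allocation string. For a fixed string and $r=\lceil cm/2\rceil$, the probability of $r$ agreements is at most $\binom mrH^{-r}\le(e/8)^r\le2^{-cm/2}$. Now apply Observation~\ref{ob:count}.
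\end{proof}

\subsection{Construction II: Hidden Matchings}

Let $U=[L]^L$. The set $U$ has $L^L$ axis-parallel lines, which we call \emph{slots}. Each element of $U$ lies in $L$ slots, and each slot contains $L$ elements. A perfect matching between $U$ and the slots is a function $\pi:U\to[L]$ such that every slot of direction $\gamma$ contains exactly one $u$ with $\pi(u)=\gamma$. By the van der Waerden bound \cite{Ego81,Fal81}, an $L$-regular bipartite graph with $r$ vertices on each side has at least $r!(L/r)^r\ge(L/e)^r$ perfect matchings.

\begin{proof}[Proof of Proposition~\ref{pr:near}]
The bidders are $0$ and the pairs $(\gamma,k)\in[L]^2$. The pairs with the same $\gamma$ form a \emph{class}. For $u\in U$, let $z(u)$ give the value $\gamma$ to each bidder $(\gamma,u_\gamma)$, and the value $L+1$ to all other pairs. We call the former bidders the \emph{holes} of $u$. Let $V=3L^2$, $m=\lfloor N/L^L\rfloor-L^2$ and $T=mL^L$, so that $T=\Omega(N)$. Draw independent uniform perfect matchings $\pi_1,\dots,\pi_m$. For each $u$ the support contains the following points, where the value of bidder $0$ is written first.
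\begin{itemize}
\item For each $j\in[m]$, the \emph{main point} $(V+jV/m,\,z(u))$ with weight $\pi_j(u)$. We denote it by $(j,u)$.
\item The \emph{top point} $(4V,z(u))$ with weight $W_u=\sum_j\pi_j(u)$.
\item For each pair $i$ that is not a hole of $u$, the \emph{guard} $(V,z(u)^i)$ with weight $m$. Here $z(u)^i$ is $z(u)$ with coordinate $i$ raised to $L+2$.
\end{itemize}
There are at most $N$ points in total.

The \emph{intended} mechanism has no fees. It sells each guard and top point to bidder $0$, and each main point $(j,u)$ to the hole of $u$ in class $\pi_j(u)$. Each ray starts at the point that is sold, and its price is the winner's value there.

We check that these rays are disjoint. A point on the ray of a main point is either the main point itself or has no hole in exactly one class. So if two such rays meet, they have the same $j$ and use the same slot, which $\pi_j$ forbids. Every point on the ray of a guard has a hole in each class and a coordinate $L+2$, so it is not on the ray of a main point. The ray of a top point is that point alone. The intended revenue is thus
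\[
R^*=mV\cdot\#\{\text{guards}\}+4V\sum_uW_u+\sum_{j,u}\pi_j(u)^2\ \le\ 10L^4T .
\]

We claim that a mechanism that deviates from the intended winner in $X$ main points has revenue at most $R^*-X/2$. Let $\lambda$ be $2$ on the values of bidder $0$ in main points, $0$ on $(0,4V)$, and $1$ on all other types. Then $\lambda\in\Lambda$. We bound $\Lag(x,\lambda)$ in three parts.
\begin{enumerate}
\item The top point of $u$ and the main points $(j,u)$ won by bidder $0$ contribute at most $4VW_u$. Indeed, if bidder $0$ wins the top point at price $t$, they contribute at most $W_ut+W_u(4V-t)$. Otherwise he wins none of them, and they contribute at most $(L+1)W_u$.
\item The guard of $(u,i)$ and the main points $(j,u)$ won by $i$ contribute at most $mV$. This is clear if $i$ wins none of these main points. If he wins one, his ray passes directly above the guard, so bidder $0$ does not win the guard. The contribution is then at most $m(L+2)+mL(L+1)\le mV$.
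\item A main point $(j,u)$ won by its hole in class $\gamma$ contributes
\[
\pi_j(u)\gamma=\tfrac12\pi_j(u)^2+\tfrac12\gamma^2-\tfrac12(\pi_j(u)-\gamma)^2 .
\]
For a fixed $j$ these points use distinct slots, since otherwise their rays meet. The sum of $\gamma^2$ over all slots is $\sum_u\pi_j(u)^2$. Each deviation either removes a term $\frac12\pi_j(u)^2\ge\frac12$ or has $\gamma\ne\pi_j(u)$. So these points contribute at most $\sum_{j,u}\pi_j(u)^2-X/2$.
\end{enumerate}
This proves the claim. Hence a $c$-approximation has $X\le2(1-c)R^*\le T/2$. A fixed string satisfies this for at most $2^TL^{T/2}$ choices of the matchings, out of at least $(L/e)^T$. The probability is at most $(2e/\sqrt L)^T\le L^{-T/4}$, and Observation~\ref{ob:count} applies.
\end{proof}

In both constructions the mechanism that we compare against has no fees. The two lower bounds therefore hold under ex-post IR as well.

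\section{The Complexity of Nomination Functions}\label{sec:nom}

\begin{theorem}\label{thm:nom}
Let $0<c\le1$ and $n\ge320/c$. For all large $N$ there is a distribution with $n$ bidders and $|S|\le N$ such that every $\nu:S\to[n]$ that is followed by a $c$-approximation has complexity $\Omega(c^5N)$.
\end{theorem}

\subsection{The Construction}

We may assume that $n=\lceil320/c\rceil$. Let $q=2n$, $r=\lfloor q^n/(16n^4)\rfloor$ and $m=\lfloor N/(3q^n)\rfloor$, and assume that $m\ge n$. The support consists of $m$ blocks and $n$ reservoirs.

\paragraph{Blocks.} Block $j$ has $n$ \emph{low} values $2^{-k}$ for $(j-1)n<k\le jn$, as well as $n$ \emph{middle} values and one \emph{probe} value. The middle and probe values of all blocks are distinct, equally spaced numbers in $[1,1+1/n]$. The block contains all $(q+1)^n$ vectors of its values. Let $Q_j$ be the set of the $q^n$ vectors that avoid the probe.

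Draw $r$ \emph{seeds} in each block, one after the other. Each seed is uniform among the points of $Q_j$ that have at least $n/2$ low coordinates and are at Hamming distance at least $3$ from the earlier seeds. A ball of radius $2$ has at most $n^2q^2=4n^4$ points, so at least a quarter of $Q_j$ is always eligible.

Let $\eta=\frac1{n(n+1)}$. The weights in the block are $r$ times the probabilities of the following experiment. Pick a uniform seed. With probability $\eta$, replace it by a uniform point of $Q_j$. Then replace each coordinate by the probe, independently with probability $\eta$. Thus the weights consist of $(1-\eta)^{n+1}\in[1-1/n,1]$ on each seed, plus a remainder of total weight at most $r/n$. On every line of the block, the probe point carries exactly an $\eta$ fraction of the weight.

\paragraph{Reservoirs.} For each bidder $i$ and each $k\in[mn+1]$, the support contains the point in which $i$ has value $2^{-k}$ and all others have value $0$. Its weight is $r2^k$. Altogether $|S|=m(q+1)^n+n(mn+1)\le N$.

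\subsection{Analysis of the Revenue}

\begin{claim}\label{cl:nomopt}
$\OPT\ge mrn/8$.
\end{claim}
\begin{proof}
Give each bidder the item for free at all positive values on his reservoir line. For each seed $z$ and each low coordinate $i$ of $z$, charge the fee $1/2$ on $\ell_i(z)$, and sell at price $1/2$ to all values above $1/2$. The rays are disjoint, because seeds are at distance at least $3$ and no seed is sold. Each low type gains $r$ in its reservoir and pays at most $r/2$ in fees. Middle and probe types pay only when they win, and then they pay $1$. So the mechanism is interim IR. Its fees amount to at least $mr\cdot\frac n2\cdot\frac12(1-\frac1n)\ge mrn/8$.
\end{proof}

Fix $\nu$. A line of bidder $i$ in a block is \emph{served} if $\nu=i$ on all of its $n$ middle points. Let $\sigma(z)$ be the number of served lines through $z$.

\begin{claim}\label{cl:nomub}
A mechanism that follows $\nu$ has revenue at most $7mr+2\sum_{\text{seeds }z}\sigma(z)$.
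\end{claim}
\begin{proof}
Types of value $0$ pay at most $0$ in total. The lowest type in a reservoir occurs nowhere else. Hence on that line the owner pays at most $0$ when he loses, and at most his lowest winning value in the reservoir when he wins. So a reservoir yields at most $2r$.

In a block, the prices yield at most $2r$. Let $u(\ell)$ be the gain of the probe point on $\ell$, which is its value minus the price if it wins and $0$ otherwise. The probe type of a bidder occurs in this block only and has an $\eta$ fraction of each of his lines. Its IR constraint therefore reads $\sum_\ell F(\ell)\phi(\ell)\le\sum_\ell F(\ell)u(\ell)$, where the sums run over his lines in the block. We always have $u(\ell)\le2$. If $\ell$ is not served then a middle value loses on it, so $u(\ell)\le1/n$. Summing over the bidders, the fees of the block are at most
\[
\sum_wF(w)\sum_iu(\ell_i(w))\ \le\ \sum_{z}(2\sigma(z)+1)+\frac rn\cdot2n .
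\]
The total revenue is at most $2\sum_z\sigma(z)+5mr+2rn$, and $n\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nom}]
Since $cn\ge320$, the two claims show that a $c$-approximation can follow $\nu$ only if $\sum_z\sigma(z)\ge16mr$. Distinct served lines have disjoint sets of middle points, so at most $q^n/n$ served lines meet $Q_j$. Each of them has $2n$ points in $Q_j$, and so the average of $\sigma$ over $Q_j$ is at most $2$.

Conditioned on the earlier seeds, a seed $z$ thus has $\E[\sigma(z)]\le8$. As $0\le\sigma\le n$, it also has $\E[2^{\sigma(z)/n}]\le1+8/n\le2^{12/n}$. By Markov's inequality, $\Pr[\sum_z\sigma(z)\ge16mr]\le2^{-4mr/n}$. Finally $mr/n=\Omega(N/n^5)$, and Observation~\ref{ob:count} applies.
\end{proof}

\section{A General Compression of Allocation Functions}\label{sec:ub}

In this section we state the upper bound and develop two tools for it.

\subsection{The Main Technical Theorem}

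\begin{theorem}\label{thm:ub}
Let $1/\eps\ge30$ be an integer. From $\eps$ and a support $S$ of size $N$ one can compute a list of $(1/\eps)^{O(N)}$ strings with the following property. For every distribution with support $S$, the list contains the allocation string of a $(1-30\eps)$-approximation. The hidden constant does not depend on $n$ or on the values.
\end{theorem}

A string on the list is specified by $\eps$ and its index, so its complexity is $O(N\log(1/\eps))$.

\subsection{Active Types}

A set of types is \emph{closed} if no line has exactly one support point whose type is in the set. A union of closed sets is closed. The types in the largest closed set are \emph{active}. This notion depends only on $S$. Let $A(w)$ be the set of bidders $i$ for which $(i,w_i)$ is active. A support point $w$ is \emph{active on} $\ell_i(w)$ if $i\in A(w)$. Let $\Fa(\ell)$ be the weight of the points that are active on $\ell$.

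By \eqref{eq:dual}, the set of types with $\lambda\ne1$ is closed for every $\lambda\in\Lambda$. Hence $\lambda=1$ on inactive types, and
\begin{equation}\label{eq:act}
\sum_{w\text{ active on }\ell}F(w)\lambda(i,w_i)=\Fa(\ell).
\end{equation}

\begin{lemma}\label{lem:cube}
Let $w\in S$ and $B\subseteq A(w)$. At least $2^{|B|}$ points $w'\in S$ agree with $w$ outside $B$ and have $A(w')=A(w)$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. Pick $i\in B$. The line $\ell_i(w)$ has another active point $w''$, and $A(w'')=A(w)$. Apply the induction hypothesis with $B\setminus\{i\}$ to $w$ and to $w''$. The two resulting sets differ in coordinate $i$.
\end{proof}

\begin{remark}
Our proofs do not use the embedding theorem of \cite{DS23}. Suppose that three or more bidders take part in a base set of that construction (arXiv version). An instance that is added to limit the fees of one of them is then alone on the line of another, whose type is thus inactive and whose profit can be collected in full. That construction therefore appears to need a larger support. By Lemma~\ref{lem:cube}, keeping all these types active takes exponentially many points in the number of bidders involved.
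\end{remark}

Fix a set $J$ of bidders. A \emph{fiber} is a maximal subset of $S$ whose points agree on all coordinates in $J$. A \emph{group} of bidder $i\notin J$ is a nonempty set $g=\{w\in S:w_i=v,\ A(w)=A\}$ with $i\in A$. We regard $i$, $v$ and $A$ as part of the group. A \emph{cell} is a nonempty intersection of a group with a fiber.

\begin{lemma}\label{lem:cells}
A cell of the group $g$ has at most $2^{-|A\cap J|}|g|$ points. A fiber $f$ contains at most $|f|$ cells.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cube} with $B=A\cap J$ to each point of the cell. The resulting subsets of $g$ are disjoint, because distinct points of a fiber differ outside $J$. This proves the first statement.

A point $w$ lies in $p=|A(w)\setminus J|$ cells. Each of them has at least $2^{p-1}$ points, by Lemma~\ref{lem:cube} with $B=A(w)\setminus(J\cup\{i\})$. So the reciprocal sizes of the cells that contain $w$ sum to at most $p2^{1-p}\le1$. Summing over $w\in f$ proves the second statement.
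\end{proof}

The case $J=\emptyset$ shows that at most $N$ bidders have an active type.

\subsection{Covering Linear Objectives}

Let $X$ be a finite nonempty set. Suppose that each $y\in X$ assigns to each of $m$ \emph{entries} $p$ a \emph{label} $\tau_y(p)$ and a rational \emph{amount} $\alpha_y(p)\ge0$. Suppose also that there are at most $m$ labels. For weights $\omega\in\mathbb R_{\ge0}^m$ and a label $\tau$, let
\[
Y_\tau(y)=\sum_{p:\ \tau_y(p)=\tau}\omega(p)\alpha_y(p).
\]

\begin{lemma}\label{lem:cover}
Without knowing $\omega$, one can compute $C\subseteq X$ with $|C|\le(e(1+1/\eps))^{2m}$ and the following property. For every $\omega$ and every $y^*\in X$ there is a random $y\in C$ such that $\E[Y_\tau(y)]\ge(1-\eps)Y_\tau(y^*)$ for all labels $\tau$.
\end{lemma}

The proof of Lemma~\ref{lem:cover} is in Appendix~\ref{app:cover}.

\section{Proof of Theorem~\ref{thm:ub}}\label{sec:proof}

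We may assume that $n\ge3$, since otherwise we can list all strings. Section~\ref{sec:norm} brings an optimal mechanism to a convenient form. Section~\ref{sec:list} constructs the list, and Section~\ref{sec:rev} shows that it contains a good string.

\subsection{Preliminaries for the Proof}\label{sec:norm}

Let $\mu(w)$ be the geometric mean of the two largest coordinates of $w$.

\begin{claim}\label{cl:mu}
$\sum_wF(w)\mu(w)\le5\,\OPT$.
\end{claim}
\begin{proof}
For an integer $j\ge0$, offer the highest bidder (with a fixed tie-breaking order) the item at $2^j$ times the second highest value. This is a mechanism. If the ratio of the two largest coordinates of $w$ is in $[2^j,2^{j+1})$, then $\mu(w)$ is at most $2^{(1-j)/2}$ times the payment at $w$. Points whose second highest value is $0$ have $\mu=0$. Finally, $\sum_{j\ge0}2^{(1-j)/2}<5$.
\end{proof}

For a line $\ell$, let $a(\ell)\ge b(\ell)$ be its two largest fixed coordinates. Let $d(\ell)$ be $1$ plus the number of its fixed coordinates whose types are active. If $w$ is active on $\ell$ then $d(\ell)=|A(w)|$. Omitting the argument $\ell$, we define
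\[
k=d/\eps,\qquad s=\min\{b,\,a/k^2\},\qquad\delta=b/k,\qquad h=5k^2b=5k^3\delta .
\]
For $w\in\ell$, both $s$ and $\delta$ are at most $\sqrt{ab}/k\le\mu(w)/k$. A point $w$ is active on exactly $|A(w)|$ lines, so
\begin{equation}\label{eq:small}
\sum_\ell\Fa(\ell)\max\{s(\ell),\delta(\ell)\}\ \le\ \eps\sum_wF(w)\mu(w)\ \le\ 5\eps\,\OPT .
\end{equation}

Start from an optimal ray system and modify it in three steps.

\paragraph{Step 1: removing small values.} Remove from each ray the points of value at most $s$, and raise its price to $s$ if it is lower. Discard the rays that contain no support point.

\paragraph{Step 2: rounding.} A ray whose price is now at least $h$ is \emph{high}, and we leave it unchanged. All values on a high ray exceed $4k^2b$ (when $b=0$ this is due to Step 1). The other rays are \emph{low}. The \emph{grid value} of a low ray is the least multiple of $\delta$ that is greater than its price. Let $t$ be the minimum of the grid value and the smallest value of a support point on the ray. Replace the ray by the points of value at least $t$, with price $t$. The new ray is a subset of the old one, with the same support points.

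Call a ray \emph{admissible} if it consists of the points of value at least its price $t$, where $t\in(s,h]$ is a multiple of $\delta$ or the value of a support point on the line. All low rays are now admissible.

We bound the decrease in $\Lag(\cdot,\lambda)$ for any $\lambda\in\Lambda$. A point that is active on its ray loses at most $F(w)(1+\lambda(i,w_i))s$ in Step 1, and at most $F(w)\lambda(i,w_i)\delta$ in Step 2. By \eqref{eq:act} and \eqref{eq:small}, these losses total at most $15\eps\,\OPT$. Any other winning point contributes $F(w)w_i$ whatever the price is. It loses this amount only if $w_i\le s\le\eps\mu(w)$, which costs at most $5\eps\,\OPT$ in total.

\paragraph{Step 3: giving up some bidders.} Put each bidder who has an active type in $J$, independently with probability $\eps$, and delete the rays of the bidders in $J$. By Lemma~\ref{lem:dual}, the expected loss is at most $\eps\,\OPT$. Let
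\[
Q(J)=\sum_w|A(w)|^{18}\,2^{-|A(w)\cap J|}.
\]
Then $\E[Q(J)]\le N\max_dd^{18}e^{-\eps d/2}\le N(36/\eps)^{18}$. By Markov's inequality we can fix $J$ such that the loss is at most $3\eps\,\OPT$ and $Q(J)\le3N(36/\eps)^{18}$. The resulting ray system $x^*$ has at most $N$ rays, and
\begin{equation}\label{eq:xstar}
R(x^*)\ge(1-23\eps)\OPT .
\end{equation}

From now on we consider only lines of bidders outside $J$. The coordinates in $J$ are constant on such a line, so it belongs to one fiber, and lines of different fibers do not meet.

\subsection{Part 1: the Construction of the List}\label{sec:list}

We keep some rays of $x^*$, summarize them in a short record, and choose the remaining rays afresh.

\subsubsection{Pinned Lines}

A line $\ell$ is \emph{long} if more than $d(\ell)^4$ points are active on it. For a group $g$ of bidder $i$ with $|A|=d$ and a fiber $f$, let
\[
Z(g,f)=\sum_{\substack{w\in g\cap f\\ \ell_i(w)\text{ not long}}}F(w)\,h(\ell_i(w)),\qquad Z(g)=\sum_fZ(g,f),\qquad B_g=(5d^7/\eps^3)^2 .
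\]
The cell $g\cap f$ is \emph{heavy} if $Z(g,f)>Z(g)/B_g$. A line of bidder $i$ is \emph{pinned} if it is long or passes through a point of a heavy cell of bidder $i$.

\begin{claim}\label{cl:pin}
$\sum_{\ell\text{ pinned}}5k(\ell)^3\le5\eps^{-3}N+125\eps^{-9}Q(J)=(1/\eps)^{O(1)}N$.
\end{claim}
\begin{proof}
Split the term $5d^3/\eps^3$ of a long line equally among its active points. A point $w$ receives at most $5/(\eps^3|A(w)|)$ from each of at most $|A(w)|$ lines. This accounts for the first summand.

A group $g$ has at most $B_g$ heavy cells. By Lemma~\ref{lem:cells} they contain at most $B_g2^{-|A\cap J|}|g|$ points, and each point pins one line with $k=d/\eps$. These lines contribute at most $125\eps^{-9}d^{17}2^{-|A\cap J|}|g|$. A point lies in at most $d$ groups, so the sum over the groups is at most the second summand.
\end{proof}

The \emph{kept} rays are the high rays of $x^*$ and its low rays on pinned lines. A line is \emph{free} if it is not pinned and carries no high ray.

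\subsubsection{Avoiding the High Rays}

We cannot afford to record where the high rays start, but the new rays have to avoid them. A line $\ell$ is \emph{balanced} if $b\ge a/k^2$. It is \emph{marked} if it carries a low ray of $x^*$ that contains a support point of value greater than $b$. An unbalanced line has $s=b$, so it is marked whenever it carries a low ray.

\begin{claim}\label{cl:cross}
An admissible ray on a free balanced line meets no high ray. Given the marked lines and the lines of the high rays, one of at most $2^N$ messages tells which admissible rays on marked unbalanced lines meet a high ray.
\end{claim}

The proof of Claim~\ref{cl:cross} is in Appendix~\ref{app:cross}.

\subsubsection{The Record}

The \emph{record} of $x^*$ has five parts. We count the options for each part given $S$, $\eps$ and the previous parts.
\begin{enumerate}
\item The set $J$. At most $N$ bidders have an active type, so there are at most $2^N$ options.
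\item For each $w\in S$, whether it lies on a ray of a bidder $i$ with $w_i>b(\ell_i(w))$, and if so, which bidder this is and whether the ray is high. At most two bidders satisfy this inequality at $w$, so there are at most $5^N$ options. This part determines the marked lines, the lines of the high rays, and the support points on the high rays.
\item The set of heavy cells. By Lemma~\ref{lem:cells} there are at most $2^N$ options, and we allow only those for which the bound of Claim~\ref{cl:pin} holds. This part determines the pinned lines.
\item The low rays on pinned lines. Each is determined by its line, its grid value and its number of support points. A line has $5k^3$ possible grid values. By Claim~\ref{cl:pin}, we are choosing at most $N$ pairs of a line and a grid value out of $(1/\eps)^{O(1)}N$, which gives $(1/\eps)^{O(N)}$ options. The numbers of support points are positive and sum to at most $N$, which gives at most $2^N$ options.
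\item The message of Claim~\ref{cl:cross}, with at most $2^N$ options.
\end{enumerate}
So there are $(1/\eps)^{O(N)}$ possible records, and they can be enumerated from $S$ and $\eps$.

\subsubsection{The Rays on Free Lines}

For a fiber $f$, let $X_f$ be the set of all systems of admissible rays on the free lines of $f$ such that:
\begin{itemize}
\item every marked free line of $f$ carries a ray, and no unmarked unbalanced line does;
\item no ray meets a kept ray.
\end{itemize}
By Claim~\ref{cl:cross}, the record determines the finite set $X_f$. The rays of $x^*$ on the free lines of $f$ form an element $y^*_f\in X_f$.

We apply Lemma~\ref{lem:cover} to $X_f$. Each $w\in f$ has two entries, both of weight $F(w)$. The labels are the cells in $f$ and one further label $\circ$, so there are at most $2|f|$ labels. Suppose that $w$ lies on a ray of $y\in X_f$, on a line $\ell$ of bidder $i$ and with price $t$.
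\begin{itemize}
\item If $w$ is not active on $\ell$, its first entry has label $\circ$ and amount $w_i$.
\item If $w$ is active on $\ell$, its first entry has label $\circ$ and amount $t$. Its second entry is labeled by the cell of bidder $i$ that contains $w$, and has amount $\min\{w_i,h(\ell)\}-t$.
\end{itemize}
All other entries have label $\circ$ and amount $0$. The lemma gives a set $C_f\subseteq X_f$ of size at most $(e(1+1/\eps))^{4|f|}$ that does not depend on $F$.

For each record and each choice of $y_f\in C_f$ for all fibers $f$, we put on the list the allocation string of the kept rays together with $\bigcup_fy_f$. This string is determined by the record and the choice. (Records for which some $X_f$ is empty contribute nothing.) Since $\sum_f|f|=N$, the list has $(1/\eps)^{O(N)}$ strings.

\subsection{Part 2: Analysis of the Revenue}\label{sec:rev}

Consider the record of $x^*$. For each fiber, draw $y_f\in C_f$ from the distribution that Lemma~\ref{lem:cover} provides for $y_f^*$, independently of the other fibers. The kept rays and $y=\bigcup_fy_f$ form a ray system $x$. Let $Y_\circ(y)=\sum_fY_\circ(y_f)$, and for a group $g$ let $Y_g(y)=\sum_fY_{g\cap f}(y_f)$. With $y^*=\bigcup_fy_f^*$ we have
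\begin{equation}\label{eq:mean}
\E[Y_\circ(y)]\ge(1-\eps)Y_\circ(y^*),\qquad\E[Y_g(y)]\ge(1-\eps)Y_g(y^*).
\end{equation}

Write $\lambda(g)$ for the value of $\lambda$ on the type of $g$, and define
\[
\Lag_0(\lambda)=\sum_{r\text{ kept}}\Lag(r,\lambda)+\sum_{\substack{\ell\text{ free}\\\text{and marked}}}\ \sum_{w\text{ active on }\ell}F(w)\lambda(i,w_i)\max\{w_i-h(\ell),0\}\ \ge\ 0,
\]
where $i$ is the bidder of $\ell$. An admissible ray contains all points of its line with value above $h$, and every marked free line carries a ray of $y$. Therefore
\begin{equation}\label{eq:split}
\Lag(x,\lambda)\ \ge\ \Lag_0(\lambda)+Y_\circ(y)+\sum_g\lambda(g)Y_g(y).
\end{equation}
For $x^*$ and $y^*$ this is an equality, because an unmarked line that carries a low ray of $x^*$ has no support point of value above $h$.

For a group $g$ of bidder $i$, let $\bar\lambda(g)=\min_{w\in g}\Fa(\ell_i(w))/F(w)$. By \eqref{eq:act}, $\lambda(g)\le\bar\lambda(g)$ for all $\lambda\in\Lambda$. Define
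\[
\Delta=Y_\circ(y)-\E[Y_\circ(y)]-\sum_g\bar\lambda(g)\,\big|Y_g(y)-\E[Y_g(y)]\big| .
\]
By \eqref{eq:mean} and \eqref{eq:split}, $\Lag(x,\lambda)\ge(1-\eps)\Lag(x^*,\lambda)+\Delta$ for all $\lambda\in\Lambda$ simultaneously. Hence
\begin{equation}\label{eq:final}
R(x)\ge(1-\eps)R(x^*)+\Delta .
\end{equation}

\begin{claim}\label{cl:var}
$\E[\Delta]\ge-5\eps\,\OPT$.
\end{claim}
\begin{proof}
Free lines are not long, so $0\le Y_{g\cap f}(y_f)\le Z(g,f)$. If the cell is heavy then $Y_{g\cap f}(y_f)=0$, because its lines are pinned. By independence, the variance of $Y_g(y)$ is at most the sum of $Z(g,f)^2$ over the cells that are not heavy, and this sum is at most $Z(g)^2/B_g$. So $\E|Y_g(y)-\E[Y_g(y)]|\le Z(g)/\sqrt{B_g}$.

By the definition of $\bar\lambda$, the product $\bar\lambda(g)Z(g)$ is at most the sum of $\Fa(\ell_i(w))h(\ell_i(w))$ over the points $w\in g$ whose line is not long. When we sum over all groups, a line $\ell$ that is not long appears once for each of its active points, and thus at most $d(\ell)^4$ times. Therefore
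\[
-\E[\Delta]\ \le\ \sum_\ell d(\ell)^4\cdot\frac{\Fa(\ell)\,h(\ell)}{5d(\ell)^7/\eps^3}\ =\ \sum_\ell\Fa(\ell)\,\delta(\ell)\ \le\ 5\eps\,\OPT,
\]
where the last step is \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Claim~\ref{cl:var}, some outcome of $y$ has $\Delta\ge-5\eps\,\OPT$. For this outcome, \eqref{eq:xstar} and \eqref{eq:final} give $R(x)\ge(1-29\eps)\OPT$. By Lemma~\ref{lem:dual} there are fees that turn $x$ into a mechanism with this revenue, and its allocation string is on the list.
\end{proof}

\begin{thebibliography}{BCD+22}

\bibitem[AKSS17]{AKSS17} P.~K. Agarwal, N.~Kumar, S.~Sintos, and S.~Suri. Efficient algorithms for $k$-regret minimizing sets. arXiv:1702.01446, 2017.

\bibitem[BCD+22]{BCDMY22} N.~Brukhim, D.~Carmon, I.~Dinur, S.~Moran, and A.~Yehudayoff. A characterization of multiclass learnability. In \emph{FOCS}, 2022.

\bibitem[CLM+26]{CLMQZ26} S.~Compton, G.~Lugosi, J.~Mourtada, J.~Qian, and N.~Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142, 2026.

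\bibitem[CM88]{CM88} J.~Cr\'emer and R.~P. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 56(6), 1988.

\bibitem[DFK11]{DFK11} S.~Dobzinski, H.~Fu, and R.~Kleinberg. Optimal auctions with correlated bidders are easy. In \emph{STOC}, 2011.

\bibitem[DS23]{DS23} S.~Dobzinski and A.~Shaulker. Rigidity in mechanism design and its applications. In \emph{ITCS}, pages 44:1--44:21, 2023. arXiv:2212.09847.

\bibitem[DSS14]{DSS14} A.~Daniely and S.~Shalev-Shwartz. Optimal learners for multiclass problems. In \emph{COLT}, 2014.

\bibitem[Ego81]{Ego81} G.~P. Egorychev. The solution of van der Waerden's problem for permanents. \emph{Advances in Mathematics}, 42, 1981.

\bibitem[Fal81]{Fal81} D.~I. Falikman. Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. \emph{Mathematical Notes}, 29, 1981.

\bibitem[FL21]{FL21} I.~Feldman and R.~Lavi. Optimal DSIC auctions for correlated private values: ex-post vs.\ ex-interim IR. In \emph{WINE}, 2021.

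\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Nas50]{Nash50} J.~F. Nash. The bargaining problem. \emph{Econometrica}, 18(2), 1950.

\bibitem[PP11]{PP11} C.~Papadimitriou and G.~Pierrakos. On optimal single-item auctions. In \emph{STOC}, 2011. See also arXiv:1011.1279.

\bibitem[Ron01]{Ron01} A.~Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\end{thebibliography}

\appendix

\section{Missing Proofs from Sections~\ref{sec:ub} and~\ref{sec:proof}}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

A \emph{signature} consists of nonnegative integers $(k_p)$ indexed by the entries and $(K_\tau)$ indexed by the labels, such that each of the two families sums to at most $m/\eps$. There are at most $\binom{m/\eps+m}{m}^2\le(e(1+1/\eps))^{2m}$ signatures. An element $y$ \emph{fits} a signature if $\sum_{p:\tau_y(p)=\tau}k_p=K_\tau$ for every $\tau$. For each signature that some element fits, put in $C$ a fitting element that maximizes $\prod_p\alpha_y(p)^{k_p}$, where $0^0=1$. The set $C$ is nonempty, because every element fits the zero signature.

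Suppose that the conclusion fails for some $\omega$ and $y^*$. By the separation theorem there are numbers $\theta_\tau\ge0$ such that
\begin{equation}\label{eq:sep}
\sum_\tau\theta_\tau Y_\tau(y)<(1-\eps)V\quad\text{for all }y\in C,\qquad\text{where }V=\sum_\tau\theta_\tau Y_\tau(y^*).
\end{equation}
In particular $V>0$. Let $\beta_y(p)=\omega(p)\,\theta_{\tau_y(p)}\,\alpha_y(p)$, so that $\sum_p\beta_y(p)=\sum_\tau\theta_\tau Y_\tau(y)$. Set
\[
k_p=\Big\lfloor\frac{m\,\beta_{y^*}(p)}{\eps V}\Big\rfloor,\qquad K=\sum_pk_p\in\big[(1-\eps)m/\eps,\ m/\eps\big].
\]
Choose $(K_\tau)$ so that $y^*$ fits, and let $y\in C$ be the element chosen for this signature. For every fitting element, the factors $\omega$ and $\theta$ in $\prod_p\beta(p)^{k_p}$ multiply to the same number $\prod_p\omega(p)^{k_p}\prod_\tau\theta_\tau^{K_\tau}$. Hence
\[
\prod_p\beta_y(p)^{k_p}\ \ge\ \prod_p\beta_{y^*}(p)^{k_p}\ \ge\ \prod_p\Big(\frac{k_p\,\eps V}m\Big)^{k_p}.
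\]
The weighted inequality of arithmetic and geometric means now gives
\[
\sum_p\beta_y(p)\ \ge\ K\prod_{p:\,k_p>0}\Big(\frac{\beta_y(p)}{k_p}\Big)^{k_p/K}\ \ge\ \frac{K\eps V}m\ \ge\ (1-\eps)V,
\]
which contradicts \eqref{eq:sep}.\qed

\subsection{Proof of Claim~\ref{cl:cross}}\label{app:cross}

Suppose that an admissible ray on a line $\ell$ of bidder $j$ meets a high ray on a line $\ell'$ of bidder $i$ at a point $z$. Free lines and marked lines carry no high ray, so $i\ne j$. Since $z$ is on a high ray,
\begin{equation}\label{eq:high}
z_i>4k(\ell')^2\,b(\ell').
\end{equation}

\paragraph{Balanced lines.} If $\ell$ is balanced, then both $z_j$ and $b(\ell)$ are at least $a(\ell)/k(\ell)^2$. The fixed coordinates of $\ell'$ include $z_j$ and at least one of the two largest fixed coordinates of $\ell$. So $b(\ell')\ge a(\ell)/k(\ell)^2\ge z_i/k(\ell)^2$. Also $d(\ell)\le d(\ell')+1\le2d(\ell')$. Together these give $z_i\le4k(\ell')^2b(\ell')$, which contradicts \eqref{eq:high}.

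\paragraph{Unbalanced lines.} If $\ell$ is unbalanced, it has a unique largest fixed coordinate, and $z_j>s(\ell)=b(\ell)$. This largest coordinate must be $i$. Otherwise it and $z_j$ would be two fixed coordinates of $\ell'$ that are larger than $b(\ell)\ge z_i$, contradicting \eqref{eq:high}. All coordinates of $z$ other than $i$ and $j$ are at most $b(\ell)$, so $j$ is in turn the unique largest fixed coordinate of $\ell'$.

For each ordered pair $(i,j)$ and each plane obtained by fixing all other coordinates, form two lists of lines in that plane.
\begin{itemize}
\item The first contains the marked unbalanced lines of bidder $j$ whose largest fixed coordinate is $i$, in increasing order of that coordinate.
\item The second contains the lines of bidder $i$ that carry a high ray and whose unique largest fixed coordinate is $j$, in increasing order of that coordinate.
\end{itemize}
We have just shown that only meetings between two such lists matter. For each line $\ell$ of the first list, the message gives the index of the last line of the second list whose high ray meets $\ell$, or $0$ if there is none. An admissible ray on $\ell$ meets a high ray if and only if it contains this crossing.

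High rays are closed upward in coordinate $i$, so the indices form a nondecreasing sequence. For lists of lengths $p$ and $p'$ there are at most $\binom{p+p'}{p}\le2^{p+p'}$ such sequences. Each line is on at most one list, and each listed line carries one of the at most $N$ rays of $x^*$. The number of messages is therefore at most $2^N$.\qed

\end{document}
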